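# A short proof of the positive codegree threshold for perfect matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mycroft and Zárate-Guerén proved that, for sufficiently large $n$ divisible by $k$, every $k$-uniform hypergraph on $n$ vertices with no isolated vertices and minimum positive codegree at least $\frac{k-1}{k}n-(k-2)$ has a perfect matching. We give a self-contained proof of about one page, using one extremal choice and one double count. A short additional argument removes the assumption that $n$ is large.

## 1. Introduction

A *$k$-graph* is a hypergraph whose edges all have $k$ vertices. A *perfect matching* is a set of edges that partitions the vertex set. The *minimum positive codegree* $\delta^+(H)$ of a $k$-graph $H$, introduced by Balogh, Lemons and Palmer [1], is the largest $d$ such that every set of $k-1$ vertices that lies in an edge lies in at least $d$ edges.

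**Theorem 1.** *Let $k\ge 2$ and let $n$ be a positive multiple of $k$. If $H$ is a $k$-graph on $n$ vertices with no isolated vertices and*
$$\delta^+(H)\ \ge\ \frac{k-1}{k}\,n-(k-2),$$
*then $H$ has a perfect matching.*

**Previous results.** The case $k=2$ is classical. Halfpap and Magnan [2] conjectured this threshold, showed that it cannot be lowered, and proved it for $k=3$ by a case analysis. For general $k$ they proved that $\delta^+(H)\ge\frac{k-1}{k}n+k^2$ suffices.

Mycroft and Zárate-Guerén [4, Theorem 1.2] proved Theorem 1 for every $k\ge3$ and all $n\ge n_0(k)$, with $n_0(k)$ unspecified. Their proof separates an extremal case from a non-extremal case. It uses the Daykin–Häggkvist theorem, a random absorbing construction, Farkas' lemma and the Pippenger–Spencer theorem.

Letzter and Ranganathan [3] later showed that, for large $n$, a degree bound larger by one forces a tight Hamilton cycle, and hence a perfect matching. They also indicate how to adapt their proof to the bound in Theorem 1. Their argument is considerably longer, and also has an extremal and a non-extremal case.

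**What is new.** Section 2 proves the theorem of Mycroft and Zárate-Guerén, with the explicit value $n_0=k(k-1)$. The proof uses no outside result, not even Hall's theorem, and needs no analysis of near-extremal hypergraphs. Section 3 treats the remaining values of $n$. To our knowledge, Theorem 1 was not previously known for all $n$ when $k\ge4$. The same proof gives a sharp bound on edge covers with no divisibility assumption (Section 4).

**The idea and its origin.** Halfpap and Magnan [2, Section 2] use averaging and Hall's theorem to find an edge of a matching whose vertices can be handed out to several partial edges. Lemma 2 below refines that step. We work with a partition of the *whole* vertex set into edges and partial edges, and we allow the partial edges themselves to be broken up and handed out. With these changes the count gives the exact threshold. The elementary observation (2) below also appears as [4, Proposition 1.3(i)]; we include its proof.

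## 2. The proof for $n\ge k(k-1)$

Let $V$ be the vertex set of $H$ and put $m=n/k$. We use the numerical hypotheses in the form
$$n\le km,\qquad \delta^+(H)\ge n-m-k+2. \tag{1}$$

A *face* is a subset of an edge. A face is *full* if it has $k$ vertices, and *small* otherwise. It suffices to partition $V$ into at most $m$ faces, since for $n=km$ these faces must all be full.

A small face $S$ *accepts* a vertex $x$ if $S\cup\{x\}$ is a face, and *rejects* $x$ otherwise. We have:
$$\text{every small face rejects at most } m-1 \text{ vertices.} \tag{2}$$
Indeed, a small face $S$ lies in a face $S'$ of size $k-1$. It accepts the $k-1$ vertices of $S'$, and also the at least $\delta^+(H)$ further vertices that complete $S'$ to an edge. By (1), it therefore accepts at least $n-m+1$ vertices.

**Lemma 2.** *Let $\mathcal P$ be a partition of $V$ into $t>m$ faces, and let $\mathcal S\subseteq\mathcal P$ be a nonempty set of small parts. Then some part $P\in\mathcal P$ has the following property. For every $X\subseteq P$ with $|X|\le|\mathcal S\setminus\{P\}|$, the vertices of $X$ can be assigned to distinct members of $\mathcal S\setminus\{P\}$ that accept them.*

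*Proof.* Call a pair $(S,x)\in\mathcal S\times V$ *bad* if $S$ rejects $x$. By (2), the number of bad pairs is at most
$$|\mathcal S|(m-1)\ <\ |\mathcal S|(t-1)\ =\ \sum_{P\in\mathcal P}|\mathcal S\setminus\{P\}|.$$
So for some part $P$, fewer than $r:=|\mathcal S\setminus\{P\}|$ bad pairs $(S,x)$ have $x\in P$. In particular, $r\ge1$.

Write $\mathcal S\setminus\{P\}=\{S_1,\dots,S_r\}$, with indices modulo $r$, and let $X=\{x_1,\dots,x_p\}\subseteq P$ with $p\le r$. The $r$ assignments
$$\{(S_{i+j},x_i):1\le i\le p\},\qquad j=1,\dots,r,$$
are pairwise disjoint, so one of them contains no bad pair. ∎

**Proof of Theorem 1 for $n\ge k(k-1)$.** Since $H$ has no isolated vertices, the singletons partition $V$ into faces. Choose a partition $\mathcal P$ of $V$ into faces with as few parts as possible and, subject to this, with as many small parts as possible. Let $t=|\mathcal P|$, and suppose for a contradiction that $t\ge m+1$.

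*Step 1: at most $k-1$ parts are small.* Otherwise, apply Lemma 2 to a set $\mathcal S$ of $k$ small parts, obtaining a part $P$. We have $|P|\le k-1$ if $P\in\mathcal S$, and $|P|\le k$ if $P\notin\mathcal S$. In both cases $|P|\le|\mathcal S\setminus\{P\}|$. So we can move all the vertices of $P$ into distinct other parts that accept them. This partitions $V$ into $t-1$ faces, contradicting the minimality of $t$.

*Step 2: the full parts cover at most $m-1$ vertices.* We have
$$\sum_{P\in\mathcal P}(k-|P|)=kt-n\ge k.$$
By Step 1, at most $k-1$ terms of this sum are nonzero, so some part $S$ has $|S|\le k-2$. If $S$ accepted a vertex of a full part $F$, then moving that vertex to $S$ would make $F$ small and keep $S$ small. This would contradict the choice of $\mathcal P$. So $S$ rejects every vertex of every full part, and Step 2 follows from (2).

By Step 1 there are at least $t-(k-1)\ge m-k+2$ full parts, so Step 2 gives
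$$k(m-k+2)\le m-1.$$
This rearranges to $(k-1)m\le(k-1)^2-2$, which is false when $m\ge k-1$. ∎

This completes the proof of the theorem of Mycroft and Zárate-Guerén.

## 3. The remaining values of $n$

Now let $m\le k-2$. As before, suppose that the least number $t$ of faces partitioning $V$ satisfies $t\ge m+1$. Steps 1 and 2 did not use any lower bound on $m$. Since $m-1<k$, Step 2 shows that $\mathcal P$ has no full part. Thus $V$ has a partition into $t$ small faces. Among all such partitions, choose one, $\mathcal Q$, whose smallest part $T$ has as few vertices as possible.

We claim that $|T|\le m$. Otherwise the other $t-1\ge m$ parts cover fewer than $(k-1)m$ vertices, so one of them has size at most $k-2$. By (2), that part accepts a vertex of $T$. Moving this vertex shrinks $T$ and keeps every part small, contradicting the choice of $\mathcal Q$.

Apply Lemma 2 to $\mathcal Q$ with $\mathcal S=\mathcal Q\setminus\{T\}$, obtaining a part $P$. We show that $P$ can be emptied into the other parts.

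- Suppose that $P=T$. Then $|P|\le m\le t-1=|\mathcal S\setminus\{P\}|$, so the lemma lets us move all the vertices of $P$ into other parts.

- Suppose that $P\ne T$. As long as at least $m$ vertices remain in $P$, move to $T$ one of them that the current $T$ accepts. This is possible: the two sets always have total size at most $m+k-1$, so $T$ is small before each move, and (2) applies. At the end, the set $X$ of vertices remaining in $P$ satisfies $|X|\le m-1\le t-2$. The $t-2$ parts other than $P$ and $T$ have not changed, so the lemma lets us move the vertices of $X$ into them.

In both cases we obtain a partition of $V$ into $t-1$ faces, a contradiction. This proves Theorem 1 for all $n$. ∎

## 4. Edge covers and sharpness

Sections 2 and 3 partition $V$ into at most $m$ faces for any positive integer $m$ satisfying (1), whether or not $n=km$. Extending each face to an edge gives the following result.

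**Corollary 3.** *Let $k\ge2$, and let $H$ be a $k$-graph on $n\ge k$ vertices with no isolated vertices. Then the vertices of $H$ can be covered by at most*
$$\max\bigl\{\lceil n/k\rceil,\ n-k+2-\delta^+(H)\bigr\}$$
*edges.*

The construction of Halfpap and Magnan [2] shows that this bound is attained for every possible value of $\delta^+(H)$. Fix a set $A$ of $a$ vertices, where $1\le a\le n-k+1$, and take as edges all $k$-sets with at most one vertex in $A$. This $k$-graph has no isolated vertices, and its minimum positive codegree is $n-k+2-a$. Covering its vertices requires at least $\max\{\lceil n/k\rceil,a\}$ edges.

In particular, taking $a=n/k+1$ shows that the degree bound in Theorem 1 is best possible for every multiple $n\ge 2k$ of $k$.
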